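\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Dy}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Sy}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Simultaneous approximation and universal Taylor series in the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Khrushchev, the closed subsets of the unit circle which admit simultaneous polynomial approximation in a Bergman space are described by an entropy condition. The corresponding problem for the little Bloch space was raised by Makarov and by Beise and M\"uller. In this paper it is solved in terms of a hierarchical entropy condition or, equivalently, of an explicit dyadic recursion. The sets obtained are exactly those on which the Taylor series of generic little Bloch functions are universal along every infinite set of indices, and all other closed sets have the Khinchin-Ostrowski property. With arithmetic instead of geometric means, the recursion describes the subsets of the circle which are removable for holomorphic functions with integrable derivative.
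\end{abstract}

\section{Introduction and main results}

Let $\DD$ be the unit disc, $\T$ the unit circle and $m$ the normalized arc length measure on $\T$. If $f(z)=\sum_{k\ge 0} a_kz^k$ belongs to the space $H(\DD)$ of functions holomorphic in $\DD$, then $s_nf$ stands for the partial sum of degree $n$. Throughout, $E$ is a closed subset of $\T$ with $\emptyset\neq E\neq\T$, and $C(E)$ carries the uniform norm $\|\cdot\|_E$. Given an infinite set $\Lambda\subset\N_0$, we call $f$ universal on $E$ along $\Lambda$ if every $g\in C(E)$ is the uniform limit of a subsequence of $(s_nf)_{n\in\Lambda}$. In $H(\DD)$ this behaviour is generic for every $E$ (see e.g. \cite{Ka2}). Within a Banach space of holomorphic functions it depends on the size and the shape of $E$, and the basic problem is to determine the admissible sets.

Let $B_k$ be the complementary arcs of $E$. For a non-increasing function $\varphi:(0,1]\to[0,\infty)$ we consider the entropy
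\[
\ell_\varphi(E):=\sum_k m(B_k)\,\varphi(m(B_k)).
\]
Beise and M\"uller \cite{BM} proved that universality on $E$, along any $\Lambda$, is generic in the Hardy spaces $H^p$ if $m(E)=0$. They also proved that it is generic in the Bergman spaces $A^p$ if no closed subset of $E$ of positive measure has finite entropy for $\varphi(t)=\log(1/t)$ (Carleson's condition). Both results rest on simultaneous approximation in the space $X$ in question, that is, on the denseness of the pairs $(P,P)$, with $P$ a polynomial, in $X\oplus C(E)$. For $X=A^p$, Khrushchev \cite{Hr} had shown that the above condition on $E$ is necessary and sufficient for this property.

The limit case of the Bergman scale is the Bloch space $B$ of all $f\in H(\DD)$ with
\[
\|f\|_*:=\sup_{z\in\DD}(1-|z|)|f'(z)|<\infty,
\]
normed by $\|f\|_B:=|f(0)|+\|f\|_*$. The little Bloch space $B_0$ is the closure of the polynomials in $B$. Let $D_1$ be the space of all $f\in H(\DD)$ with area integrable derivative. According to \cite{ACP}, a linear functional $\Phi$ on the polynomials is bounded with respect to $\|\cdot\|_B$ if and only if $\sum_k\Phi(z^k)w^k$ belongs to $D_1$. As in \cite{BM}, we write $(C(E))^{c*}$ for the set of all Cauchy transforms
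\[
K\mu(w):=\int_E\frac{d\mu(\zeta)}{1-\zeta w}\qquad(w\in\DD)
\]
of complex measures $\mu$ on $E$. At the end of \cite[Section 2]{BM} it is asked which conditions on $E$ guarantee $D_1\cap(C(E))^{c*}=\{0\}$. This is the dual form of simultaneous approximation in $B_0$. As reported in \cite{Li}, the problem of finding a Bloch space counterpart of Khrushchev's theorem goes back to Makarov \cite{Ma1}.

The closest earlier work is due to Limani \cite{Li}. He showed that sets of positive measure with simultaneous approximation in $B_0$ exist, and he settled the second question of \cite{BM}, on universality in the sense of Menshov (see also \cite{CEZ}). Moreover, he gave reformulations in terms of function spaces and several necessary conditions. In particular, simultaneous approximation fails if $m(E)>0$ and $\ell_\varphi(E)<\infty$ for $\varphi(t)=\log\log(e/t)$. A geometric characterization has remained open. Our aim is to give one.\\

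We identify $\T$ with $\R/\Z$. Let $\Dy_n$ be the set of closed dyadic arcs of length $2^{-n}$ (the arcs of generation $n$), let $\Dy$ be the set of all dyadic arcs, and let $I^-$, $I^+$ be the left and the right half of $I$. If $I\vee J$ is a shortest arc containing $I$ and $J$, then
\[
\rho(I,J):=\log\frac{m(I\vee J)^2}{m(I)\,m(J)}
\]
is a discrete version of the hyperbolic distance.

A \emph{Carleson system} for $E$ consists of a non-empty family $\G\subset\Dy$, of weights $\lambda_I\ge1$ $(I\in\G)$ and, for each $I\in\G$, of a family $\Sy(I)$ of non-overlapping dyadic subarcs of $I$ covering $I\setminus E$ up to a null set, such that
\begin{equation}\label{system}
\sum_{J\in\Sy(I)}\frac{m(J)}{m(I)}\log\lambda_J^*\le\log\lambda_I\qquad(I\in\G).
\end{equation}
Here
\[
\lambda_J^*:=\inf\{\lambda_L+\rho(J,L):L\in\G,\ L\ne J\}.
\]
This is an entropy condition in which a gap is charged according to its distance from the arcs of $\G$, rather than according to its length.

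Whether such a system exists is decided by the following recursion. For $N\in\N$ we put
\begin{equation}\label{start}
R^N_I:=1+\min\{\rho(I,J):J\in\Dy_N,\ J\cap E\ne\emptyset\}\qquad(I\in\Dy_N)
\end{equation}
and, successively for $n=N-1,\dots,0$,
\begin{equation}\label{rec}
R^N_I:=\min_{J\in\Dy_n}\Big(\sqrt{R^N_{J^-}R^N_{J^+}}+\rho(I,J)\Big)\qquad(I\in\Dy_n).
\end{equation}
The numbers $R^N_\T$ depend only on which arcs of $\Dy_N$ meet $E$. We shall see that they increase with $N$, and we set
\[
\beta(E):=\lim_{N\to\infty}R^N_\T\in[1,\infty].
\]

\begin{thm}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\beta(E)=\infty$.
\item[(b)] There is no Carleson system for $E$.
\item[(c)] The pairs $(P,P)$, with $P$ a polynomial, are dense in $B_0\oplus C(E)$.
\item[(d)] $D_1\cap(C(E))^{c*}=\{0\}$.
\item[(e)] For each infinite $\Lambda\subset\N_0$, comeagre many $f\in B_0$ are universal on $E$ along $\Lambda$.
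\item[(f)] For each infinite $\Lambda\subset\N_0$, some $f\in B$ is universal on $E$ along $\Lambda$.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec3}.

\begin{remark}\label{easy}
Clearly, a Carleson system for a subset of $E$ is one for $E$. In the next two examples, $\Sy(I)$ consists of the maximal dyadic subarcs of $I$ which do not meet $E$.

1. Let $\G=\{\T\}$. Then $\lambda^*_J=\lambda_\T+\log(1/m(J))$, and the left hand side of \eqref{system} is at most
\[
(1-m(E))\log\lambda_\T+\sum_{J\in\Sy(\T)}m(J)\log\log(e/m(J)).
\]
Each $B_k$ contains at most two arcs $J\in\Sy(\T)$ of a given length. So the last sum is finite if $E$ has finite $\log\log$ entropy. If also $m(E)>0$, then \eqref{system} holds for large $\lambda_\T$. Thus, Limani's condition corresponds to systems with a single arc.

2. Let $E$ be homogeneous, that is, $m(E\cap J)\ge c\,m(J)$ for some $c>0$ and all arcs $J$ centred at points of $E$. Let $\G$ consist of the $I\in\Dy$ with $m(E\cap I)\ge c\,m(I)/2$, all with the same weight $\lambda$. For $J\in\Sy(I)$, the parent of $J$ or an adjacent arc of the same length belongs to $\G$, so that $\lambda_J^*\le\lambda+\log8$. Since $(1-c/2)\log(\lambda+\log8)\le\log\lambda$ for large $\lambda$, homogeneous sets never admit simultaneous approximation, however large their entropy is.
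\end{remark}

The modulus of a Bloch function is subject to two obvious restrictions: it is Lipschitz in the hyperbolic metric and its logarithm is subharmonic. These are the two operations in \eqref{rec}. The main step towards Theorem \ref{main} is to show that, up to a constant, no further restriction matters.

\begin{thm}\label{estimate}
There is an absolute constant $C$ such that, for all $E$,
\[
C^{-1}\beta(E)\le\sup\{|P(0)|:P\textnormal{ a polynomial},\ \|P\|_*\le1,\ \|P\|_E\le1\}\le C\beta(E).
\]
\end{thm}

For the proof we refer to Section \ref{sec2}.\\

If $\beta(E)$ is finite, then the behaviour on $E$ controls the behaviour in the disc. For $\zeta\in\T$ let $\Gamma(\zeta)$ be the interior of the convex hull of $\zeta$ and $\{|z|\le1/2\}$.

\begin{thm}\label{rigid}
Let $\beta(E)<\infty$. Then there is a constant $c_E$ with the following properties.
\begin{enumerate}
\item There is an infinite set $\Lambda\subset\N$ such that
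\[
|f(0)|\le c_E\big(\|f\|_*+\|s_\nu f\|_E\big)\qquad(f\in B,\ \nu\in\Lambda).
\]
\item There is a closed set $E_0\subset E$ with $m(E_0)>0$ such that all polynomials $P$ satisfy $|P|\le c_E(\|P\|_*+\|P\|_E)$ on $\Omega:=\bigcup_{\zeta\in E_0}\Gamma(\zeta)$. In particular, a sequence of polynomials which is bounded in $B$ and in $C(E)$ and tends to $0$ almost everywhere on $E$ tends to $0$ locally uniformly in $\DD$.
\end{enumerate}
\end{thm}

The proof is found in Section \ref{sec3}. The last assertion is the Khinchin-Ostrowski property. So every $E$ either admits simultaneous approximation or has this property. In \cite{Li}, the latter is obtained for sets of finite $\log\log$ entropy and, in general, under the additional assumption that the limit function is bounded.

We do not know whether the existence of a function in $B$ which is universal on $E$ along the single set $\Lambda=\N_0$ already implies $\beta(E)=\infty$. The difficulty in part 1 is that the operators $s_n$ are not uniformly bounded on $B$.\\

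We turn to the two-sided version of (d). The set $E$ is called removable if every function holomorphic in $\C\setminus E$ whose derivative is area integrable over $\C\setminus E$ is constant. For derivatives in $L^2$ and in $L^p$, $p>1$, the removable sets were described by Ahlfors and Beurling \cite{AB} and by Hedberg \cite{He}. For recent results in the Hilbert space setting see \cite{BLM}. In the endpoint case $p=1$, reformulations in terms of Besov and Zygmund spaces are given in \cite{Li}. Let $\alpha(E)$ be defined as $\beta(E)$, but with the geometric mean in \eqref{rec} replaced by the arithmetic mean $(R^N_{J^-}+R^N_{J^+})/2$.

\begin{thm}\label{removable}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\alpha(E)<\infty$.
\item[(b)] There is a probability measure $\mu$ on $E$ with $K\mu\in D_1$.
\item[(c)] $E$ is not removable.
\end{enumerate}
\end{thm}

Since $\beta\le\alpha$, simultaneous approximation implies removability, as was shown in \cite{Li}. It is suggested there that the converse fails. The following explicit sets confirm this.

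Let $r_k(x)=\operatorname{sign}\sin(2^k\pi x)$ be the Rademacher functions on $(0,1)$, and let $\varepsilon_k:=r_{k-1}r_k$ for $k\in\N$. Then $W_n:=\varepsilon_1+\dots+\varepsilon_n$ is a simple random walk. For $a>1$ we put $\phi_a(n):=\sqrt{2an\log\log(n+2)}$, and we let $E_a$ be the closure of the set of non-dyadic points $x$ with $W_n(x)\le\phi_a(n)$ for all $n\in\N$.

\begin{thm}\label{examples}
1. For each $a>1$ the set $E_a$ has positive measure and is removable. We have $\beta(E_a)=\infty$ for $a<2$ and $\beta(E_a)<\infty$ for $a>2$. Moreover, $\ell_\varphi(E_a)<\infty$ for $\varphi(t)=(\log\log(e/t))^\gamma$ with $0<\gamma<a-1$.

2. For each unbounded $\varphi$ there is a set $E$ with $\beta(E)<\infty$ such that $\ell_\varphi(E')=\infty$ for all closed $E'\subset E$ of positive measure.
\end{thm}

Thus, the $\log\log$ condition cannot be weakened to any smaller power of $\log\log$. Furthermore, Khrushchev's theorem in its original form fails for $B_0$, whatever $\varphi$ is chosen: by part 1 if $\varphi$ is bounded and by part 2 otherwise. Theorems \ref{removable} and \ref{examples} are proved in Section \ref{sec4}.

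\section{Proof of Theorem \ref{estimate}}\label{sec2}

The use of dyadic martingales for smooth measures and Bloch functions goes back to Kahane \cite{Ka1} and Makarov \cite{Ma2}. Here we have to pass, in both directions, between holomorphic functions and submartingales with a nonlinear bound on the increments. In the sequel, $C$ and $c$ denote positive absolute constants which may change from line to line.

For $I,J\in\Dy_n$ let $d(I,J)$ be the distance of $I$ and $J$ in the cyclic order of $\Dy_n$. Then $\rho(I,J)=2\log(1+d(I,J))$, which is a metric on $\Dy_n$. If $I'$ and $J'$ are halves of $I$ and $J$, then
\begin{equation}\label{halves}
2d(I,J)-1\le d(I',J')\le2d(I,J)+1.
\end{equation}
Let $\delta(I)$ be the $d$-distance of $I\in\Dy_n$ from the arcs in $\Dy_n$ which meet $E$. By \eqref{halves} we have $\delta(I')\ge2\delta(I)-1$, and hence $\delta(I')\ge\delta(I)$.

We call two dyadic arcs neighbours if they are adjacent and of equal length, or if one is a half of the other. Any two distinct dyadic arcs satisfy $\rho(I,J)\ge\log2$, and they are joined by a chain of neighbours with at most
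\begin{equation}\label{chain}
3+\rho(I,J)/\log2\le6\rho(I,J)
\end{equation}
steps. Indeed, if $2^{-k-1}<m(I\vee J)\le2^{-k}$, then the ancestors of $I$ and $J$ in $\Dy_k$ are equal or adjacent.

Let $M$ denote either the geometric or the arithmetic mean, and let $R^N$ be formed with $M$. A function $F$ on the dyadic arcs (positive in the geometric case, real otherwise) is called a subsolution if $F_I\le M(F_{I^-},F_{I^+})$ and if $|F_I-F_J|\le\rho(I,J)$ for arcs of the same generation.

\begin{lemma}\label{basic}
1. On the generations $0,\dots,N$, the function $R^N$ is a subsolution with $R^N\ge1$, and $-\log2\le R^N_{I'}-R^N_I\le\log4$ if $I'$ is a half of $I$.

2. If $F$ is a subsolution on these generations and $F_I\le1$ for all $I\in\Dy_N$ which meet $E$, then $F\le R^N$. Moreover, $R^N\le R^{N+1}$.

3. Suppose that $(R^N_\T)$ is bounded. Then $R:=\lim R^N$ is finite. Call $I$ \textnormal{free} if $R_I=M(R_{I^-},R_{I^+})$. Every free arc satisfies $\delta(I)\le5$, and for every $I\in\Dy$ there is a free arc $\pi(I)$ of the same generation with
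\begin{equation}\label{jump}
R_I=R_{\pi(I)}+\rho(I,\pi(I)).
\end{equation}
\end{lemma}

\textit{Proof}. 1. The first assertions are clear, since $\rho$ is a metric on each $\Dy_n$. The values at $I^-$ and $I^+$ differ by at most $\log4$, and so $R^N_I\le M(R^N_{I^-},R^N_{I^+})\le R^N_{I'}+\log2$. Let $J$ be a minimizer for $I$ in \eqref{rec}, and let $J'$ be a half of $J$ with the smaller value. Then \eqref{halves} gives
\[
R^N_{I'}\le R^N_{J'}+\rho(I',J')\le M(R^N_{J^-},R^N_{J^+})+\rho(I,J)+\log4=R^N_I+\log4.
\]

2. Both inequalities follow by downward induction once they hold on $\Dy_N$. There, the first one is obvious. For the second one, note that $\delta(J^\pm)\ge\delta(J)$ gives $R^{N+1}_{J^\pm}\ge R^N_J$ for $J\in\Dy_N$. Hence $R^{N+1}_I\ge\min_J(R^N_J+\rho(I,J))=R^N_I$.

3. By part 1, $R$ is finite, and it satisfies the recursion. If $J$ is a minimizer for $I$, then
\[
M(R_{J^-},R_{J^+})+\rho(I,J)=R_I\le R_J+\rho(I,J).
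\]
So $J$ is free and \eqref{jump} holds with $\pi(I)=J$. The same argument applies to $R^N$.

It remains to show that
\begin{equation}\label{strict}
R^N_{I'}\ge R^N_I+\log(9/8)
\end{equation}
whenever $I\in\Dy_n$, $n<N$, $\delta(I)\ge6$ and $I'$ is a half of $I$. We use downward induction on $n$. There is $L'\in\Dy_{n+1}$ with $\delta(L')\le5$ and $R^N_{I'}=R^N_{L'}+\rho(I',L')$. For $n+1=N$ this follows from \eqref{start}. Otherwise we take a minimizer for $I'$, which satisfies $\delta(L')\le5$ by the induction hypothesis. The parent $L$ of $L'$ has $\delta(L)\le3$, and so $d:=d(I,L)\ge3$. Therefore
\[
R^N_{I'}\ge R^N_L-\log2+2\log(2d)\ge R^N_I+\log\frac{2d^2}{(1+d)^2},
\]
which gives \eqref{strict}. \hfill $\Box$\\

We pass to the upper half-plane by $z=e^{2\pi iw}$, $w=x+iy$. For $f\in H(\DD)$ and $g(w)=f(z)$ we have
\[
y|g'(w)|=|z|\log(1/|z|)\,|f'(z)|.
\]
This is at most $(1-|z|)|f'(z)|$, and at least $e^{-2\pi}(1-|z|)|f'(z)|$ for $y\le1$. For $I=[a,b]\in\Dy$ we put $h=b-a$ and $z_I:=e^{2\pi i(a+ih)}$. Then $|f(z_I)-f(z_J)|\le2\|f\|_*$ for neighbours, and $|f(z_\T)-f(0)|\le\|f\|_*$.

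The next lemma uses Green's formula on boxes, a device familiar from the case of harmonic functions (cf. \cite{Ll}).

\begin{lemma}\label{green}
Let $P$ be a polynomial with $\|P\|_*\le1$.

1. There is a function $F:\Dy\to(0,\infty)$ with $F_I\le\sqrt{F_{I^-}F_{I^+}}$ and $\big|F_I-|P(z_I)|\big|\le C$ for all $I$.

2. The mean values $p_I$ of $p=\re P$ over the arcs $I$ satisfy $|p_I-p(z_I)|\le C$.

In particular, $|F_I-F_J|+|p_I-p_J|\le C\rho(I,J)$ for all $I,J\in\Dy$.
\end{lemma}

\textit{Proof}. For a smooth $1$-periodic subharmonic function $u$ on $\{y\ge0\}$ we define
\[
U_I:=\frac1h\int_a^b\Big(u(x,0)-\int_0^hy\,\Delta u(x,y)\,dy\Big)dx.
\]
Since $\Delta u\ge0$, we have $U_I\le(U_{I^-}+U_{I^+})/2$. Integration by parts gives
\begin{equation}\label{box}
U_I=\frac1h\int_a^b(u-hu_y)(x,h)\,dx-\frac1h\int_0^hy\big(u_x(b,y)-u_x(a,y)\big)\,dy.
\end{equation}
Let $g(w)=P(e^{2\pi iw})$. For $u=\re g$ we have $U_I=p_I$ and $y|\nabla u|\le1$, and so \eqref{box} proves part 2.

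For part 1 we take $u=\log\Phi$ with $\Phi=(1+|g|^2)^{1/2}$. Then $u$ is subharmonic, $\Phi\ge1$ and $y|\nabla\Phi|\le1$. Put $\Phi_0=\Phi(a,h)$. On $[a,b]\times(0,h]$ we have
\[
\Phi_0\le\Phi+1+\log(h/y)\le\Phi\,(2+\log(h/y)),
\]
and thus $y|\nabla u|\le(2+\log(h/y))/\Phi_0$. Inserting this into \eqref{box} we obtain $|U_I-\log\Phi_0|\le10/\Phi_0$. Hence $F_I:=e^{U_I}$ satisfies
\[
|F_I-\Phi_0|\le\Phi_0(e^{10/\Phi_0}-1)\le e^{10}.
\]
This proves part 1. The last assertion follows from \eqref{chain}. \hfill $\Box$\\

For the converse direction we need a martingale below a given submartingale, with the same initial value and with no larger differences between neighbours. The multiplicative Doob decomposition achieves this except across the endpoints of the dyadic arcs. We repair the defect by moving mass across these points.

\begin{lemma}\label{sweep}
Let $u\ge0$ and $\omega>0$ be functions on $\Dy_0\cup\dots\cup\Dy_N$ such that $u_I\le(u_{I^-}+u_{I^+})/2$ and
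\[
|u_I-u_J|\le\omega_I\le1.1\,\omega_J
\]
for all neighbours $I,J$. Then there is a step function $\psi$ with $\int\psi\,dm=u_\T$ and $0\le\psi\le u_I$ inside each $I\in\Dy_N$, such that
\[
H(z):=\int_\T\frac{\zeta+z}{\zeta-z}\,\psi(\zeta)\,dm(\zeta)
\]
has the following property: for each $z$ with $e^{-2\pi}\le|z|<1$ there is an arc $I$ with
\[
\re H(z)\le u_I+C\omega_I\qquad\textnormal{and}\qquad(1-|z|)|H'(z)|\le C\omega_I.
\]
\end{lemma}

\textit{Proof}. 1. We define numbers $\theta_I\in[0,1]$, starting with $\theta_\T=1$. If $\theta$ is given on $\Dy_n$, $n<N$, we put
\[
\eta_I:=\theta_I\,\frac{2u_I}{u_{I^-}+u_{I^+}}\in[0,\theta_I]
\]
(with $\eta_I=0$ if the denominator vanishes). Let $L$ be the arc following $I$ in $\Dy_n$ (so $L=I$ for $n=0$), and let $t=u_{L^-}/(u_{I^+}+u_{L^-})$ (with $t=1/2$ if the denominator vanishes). We set
\[
\theta_{I^+}:=\eta_I+\frac t2(\eta_L-\eta_I),\qquad\theta_{L^-}:=\eta_L+\frac{1-t}2(\eta_I-\eta_L).
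\]
This defines $\theta$ on $\Dy_{n+1}$, with values in $[0,1]$, and we have
\begin{equation}\label{flux}
u_{I^+}(\theta_{I^+}-\eta_I)+u_{L^-}(\theta_{L^-}-\eta_L)=0.
\end{equation}

We claim that
\begin{equation}\label{claim}
u_J|\theta_J-\theta_{J'}|\le100\,\omega_J,\qquad u_J|\eta_I-\eta_L|\le130\,\omega_J,
\end{equation}
whenever $J$ is a half of $I$ and $J'$, $L$ are adjacent to $J$, $I$ in the respective generations (on either side). We use induction on the generation. Both inequalities are trivial if $u_J\le100\,\omega_J$, so let $\epsilon:=\omega_J/u_J<1/100$.

The values of $u$ at $I$, at the arcs adjacent to $I$ and at all their halves lie between $(1-4\epsilon)u_J$ and $(1+4\epsilon)u_J$. Hence $\theta_I-\eta_I$ and $\theta_L-\eta_L$ lie in $[0,8\epsilon]$. By the induction hypothesis (or since $L=I=\T$),
\[
|\theta_I-\theta_L|\le100\,\omega_I/u_I\le120\,\epsilon.
\]
This gives $|\eta_I-\eta_L|\le130\,\epsilon$. If $J'$ is a half of $L$, then $|\theta_J-\theta_{J'}|=|\eta_I-\eta_L|/2$. If $J'$ is the other half of $I$, we use that $t$ and $1-t$ are at most $0.52$ at both endpoints of $I$. In either case $|\theta_J-\theta_{J'}|\le0.52\cdot130\,\epsilon\le100\,\epsilon$, and \eqref{claim} is proved.

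2. Let $v_n$ be the step function with value $\theta_Iu_I$ on $I\in\Dy_n$, and let $\psi:=v_N$. By the definition of $\eta$,
\[
\int_I(v_{n+1}-v_n)\,dm=2^{-n-1}\big(u_{I^-}(\theta_{I^-}-\eta_I)+u_{I^+}(\theta_{I^+}-\eta_I)\big)\qquad(I\in\Dy_n).
\]
By \eqref{flux}, the terms belonging to a common endpoint cancel when we sum over several arcs. Therefore $\int\psi\,dm=u_\T$. Moreover, for $I\in\Dy_n$ and $n\le j<N$ only the terms at the two ends of $I$ remain, and \eqref{claim} gives
\[
\Big|\int_I(v_{j+1}-v_j)\,dm\Big|\le C\,2^{-j}\,1.1^{j-n}\,\omega_I.
\]
So the mean values $\psi_I$ satisfy $|\psi_I-\theta_Iu_I|\le C\omega_I$. Together with \eqref{claim} this yields
\begin{equation}\label{smooth}
\psi_I\le u_I+C\omega_I,\qquad|\psi_I-\psi_J|\le C\omega_I
\end{equation}
for adjacent arcs of equal length, and hence for all neighbours. If we assign to each arc of generation greater than $N$ the values of $u$ and $\omega$ at its ancestor in $\Dy_N$, then \eqref{smooth} and $\omega_I\le1.1\,\omega_J$ hold for all neighbours in $\Dy$.

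3. We regard $\psi$ as a periodic function on $\R$. Then $V(w):=\re H(e^{2\pi iw})$ is its Poisson integral in the half-plane. Let $2^{-n-1}<y\le2^{-n}$ and $x\in I\in\Dy_n$. Let $k$ be the Poisson kernel for the point $w$, or $y$ times one of its partial derivatives with respect to $x$ and $y$. If $J\subset\R$ is a dyadic interval of length $2^{-n}$ lying $d$ places from $I$, then
\[
|k|+2^{-n}|k'|\le C\,2^n(1+d)^{-2}\quad\text{on }J.
\]
Since $2\log_21.1<1/2$, we obtain from \eqref{chain} and \eqref{smooth}
\[
\omega_J+|\psi_J-\psi_I|\le C(1+d)^{1/2}\omega_I.
\]
Let $\psi_j$ be the step function formed by the mean values of generation $j$. For $j\ge n$, the difference $\psi_{j+1}-\psi_j$ has mean value zero on each dyadic interval of length $2^{-j}$, and on $J$ it is bounded by $C\,1.1^{j-n}\omega_J$. Summing over $J$ and $j$ we get
\[
\Big|\int_\R k\,(\psi-\psi_I)\Big|\le C\omega_I\sum_{d\ge0}(1+d)^{-3/2}\Big(1+\sum_{j\ge n}0.55^{j-n}\Big)\le C\omega_I.
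\]
Thus $|V(w)-\psi_I|+y|\nabla V(w)|\le C\omega_I$, which proves the lemma. \hfill $\Box$\\

\textit{Proof of Theorem \ref{estimate}}. Let $\beta(E)<\infty$, and let $P$ be a polynomial with $\|P\|_*\le1$ and $\|P\|_E\le1$. We take $F$ from Lemma \ref{green}. For large $N$ and all $I\in\Dy_N$ meeting $E$ we have $|P(z_I)|\le2$ and hence $F_I\le C$. So Lemma \ref{basic}.2 applies to $F/C$, and we obtain
\begin{equation}\label{upper}
|P(z_I)|\le C R_I\qquad(I\in\Dy).
\end{equation}
For $I=\T$ this gives the upper estimate.

For the lower estimate we fix $N$. The values of $R^N\ge1$ at neighbours differ by at most $\log4$. Therefore Lemma \ref{sweep} applies to
\[
u_I=\log R^N_I,\qquad\omega_I=\frac{33}{R^N_I+20}.
\]
Let $f=e^H$. Then $f(0)=R^N_\T$, and for $|z|\ge e^{-2\pi}$ we have
\[
(1-|z|)|f'(z)|\le C\,R^N_I\,e^{C\omega_I}\,\omega_I\le C.
\]
By the maximum principle, $\|f\|_*\le C$. The function $\psi$ vanishes on all arcs of $\Dy_N$ which meet $E$, and these cover a neighbourhood of $E$. Hence $|f(r\zeta)|\to1$ uniformly on $E$ as $r\to1^-$. So a suitable Taylor polynomial $P$ of a dilate $f(r\,\cdot)$ satisfies $P(0)=R^N_\T$, $\|P\|_*\le C$ and $\|P\|_E\le2$. Since $N$ was arbitrary, the assertion follows. \hfill $\Box$

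\section{Proofs of Theorems \ref{main} and \ref{rigid}}\label{sec3}

In this section $M$ is the geometric mean. We start with the geometric part of Theorem \ref{main}.

\begin{lemma}\label{geo}
We have $\beta(E)<\infty$ if and only if there is a Carleson system for $E$. In this case there is a closed set $E_0\subset E$ of positive measure such that $R$ is bounded on the dyadic arcs which meet $E_0$.
\end{lemma}

\textit{Proof}. Let $\beta(E)<\infty$. We let $\G$ be the family of free arcs, $\lambda_I:=R_I$, and $\Sy(I)$ the family of maximal non-free dyadic subarcs of $I$. Let $E_I$ be the set of non-dyadic points of $I$ not covered by $\Sy(I)$. All small dyadic arcs containing a point of $E_I$ satisfy $\delta\le5$, and so $E_I\subset E$.

On $I$, the values of $\log R$, stopped at the arcs of $\Sy(I)$, form a non-negative martingale. Fatou's lemma gives
\begin{equation}\label{fatou}
\sum_{J\in\Sy(I)}\frac{m(J)}{m(I)}\log R_J\le\log R_I.
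\end{equation}
For $J\in\Sy(I)$ we have $\pi(J)\ne J$, and thus $\lambda_J^*\le R_J$ by \eqref{jump}. This proves \eqref{system}.

Let $\lambda$ be the infimum of $R$ on $\G$. If all $E_I$ were null sets, then \eqref{fatou} and \eqref{jump} would give $R_I\ge\lambda+\log4$ for all $I\in\G$, which is absurd. So $m(E_I)>0$ for some $I$. The above martingale is bounded at almost every point, and hence uniformly bounded on a closed set $E_0\subset E_I$ of positive measure. This set is as required.

Conversely, let a Carleson system be given. We fix $N$ and extend $R^N$ to $\Dy$, assigning to smaller arcs the value at their ancestor in $\Dy_N$. Then $\log R^N$ is a bounded submartingale whose limit vanishes on $E$. By Lemma \ref{basic}.1 and \eqref{chain} we have $|R^N_I-R^N_J|\le9\rho(I,J)$ for all $I,J$. Put
\[
\kappa:=\sup_{I\in\G}R^N_I/\lambda_I<\infty
\]
and assume that $\kappa>9$. For $J\in\Dy$ and $L\in\G\setminus\{J\}$ we have
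\[
R^N_J\le\kappa\lambda_L+9\rho(J,L)\le\kappa\big(\lambda_L+\rho(J,L)\big)-(\kappa-9)\log2.
\]
As $R^N$ is bounded, there is $\kappa'\in(1,\kappa)$ with $R^N_J\le\kappa'\lambda^*_J$ for all $J$. Optional stopping and \eqref{system} now give
\[
\log R^N_I\le\sum_{J\in\Sy(I)}\frac{m(J)}{m(I)}\log(\kappa'\lambda^*_J)\le\log(\kappa'\lambda_I)\qquad(I\in\G),
\]
contrary to the definition of $\kappa$. Hence $\kappa\le9$, and $R^N_\T\le9\lambda_I+9\rho(I,\T)$ for any fixed $I\in\G$ and all $N$. \hfill $\Box$\\

\textit{Proof of Theorem \ref{rigid}}. We first prove part 2. Let $E_0$ be as in Lemma \ref{geo}. Each point of $\Omega$ lies within bounded hyperbolic distance of a point $z_I$ with $I\cap E_0\ne\emptyset$. So the estimate follows from \eqref{upper}.

The rest is Privalov's classical argument, as used in \cite{Hr} and \cite{Li}. The domain $\Omega$ is bounded by a rectifiable Jordan curve containing $E_0$. Its harmonic measure and arc length therefore have the same null sets (see \cite[Chapter 10]{Du}). A sequence $(P_j)$ as in the statement is uniformly bounded on $\overline\Omega$ and tends to $0$ on a set of positive harmonic measure. The subharmonicity of $\log|P_j|$ shows that $P_j\to0$ in $\Omega$, and Vitali's theorem gives the assertion.

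For part 1 we write $\beta=\beta(E)$ and proceed in three steps.

1. We define random free arcs $X_n\in\Dy_n$, with $X_0=\T$. Given $X_{n-1}$, let $Y_n$ be one of its halves, chosen by a fair coin. We put $X_n=Y_n$ if $Y_n$ is free. Otherwise we put $X_n=\pi(Y_n)$ and say that a jump occurs at time $n$. Since $X_{n-1}$ is free, $\log R_{Y_n}$ has conditional expectation $\log R_{X_{n-1}}$. Therefore
\[
\EE\log R_{X_n}+\sum_{k=1}^n\EE\big(\log R_{Y_k}-\log R_{X_k}\big)=\log\beta,
\]
and all terms are non-negative. Let $T>1$. A jump at time $k$ with $R_{X_k}\le T$ contributes at least $\log(1+1/T)\ge1/(2T)$. Moreover, $\PP(R_{X_k}>T)\le\log\beta/\log T$. Taking $T=\sqrt n$ we obtain
\begin{equation}\label{count}
\sum_{k=1}^n\PP(\text{jump at time }k)\le\Big(2\sqrt n+\frac{2n}{\log n}\Big)\log\beta\qquad(n\ge2).
\end{equation}

We call $I\in\Dy_n$, $n\ge1$, thin if $E\cap I$ is contained in a subarc of $I$ of length $m(I)/4$. In this case $I\setminus E$ contains an open arc of length $3m(I)/8$. Thus $I$ contains an arc of generation $n+6$ with $\delta\ge6$, which is not free. So, if $X_n$ is thin, then with conditional probability at least $2^{-6}$ a jump occurs within the next six steps. By \eqref{count} there are a constant $A=A(\beta)$ and infinitely many $n$ with
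\begin{equation}\label{thin}
\PP(X_n\text{ is thin})\le A/\log n\le1/2.
\end{equation}
Let $\Lambda$ be the set of the corresponding numbers $\nu=2^{n-1}$.

2. Let $\nu=2^{n-1}\in\Lambda$, and let $f\in B$ with $\|f\|_*\le1$ and $\|s_\nu f\|_E\le1$. The Fej\'er mean
\[
P(z):=\sum_{k=0}^\nu\Big(1-\frac k\nu\Big)a_kz^k
\]
satisfies $P(0)=f(0)$ and $\|P\|_*\le1$. With $r=1-1/(2\nu)$ we also have $\|P'\|_\T\le r^{-\nu}\max_{|z|=r}|P'|\le4\nu$. We use the identity
\[
\frac d{dt}\Big(e^{-i\nu t}s_\nu f(e^{it})\Big)=-i\nu\,e^{-i\nu t}P(e^{it}),
\]
in the spirit of the remarks on Rogosinski summability in \cite{BM}. If $I\in\Dy_n$ is not thin, then $E\cap I$ contains points $e^{it_1}$, $e^{it_2}$ with $\pi/4\le\nu(t_2-t_1)\le\pi$. Integrating from $t_1$ to $t_2$ we get
\[
|P(e^{it_1})|\,|e^{-i\nu t_2}-e^{-i\nu t_1}|\le2+4\pi^2.
\]
Hence $|P(e^{it_1})|\le C$, and then also $|P(z_I)|\le C$.

Let now $F$ be the function from Lemma \ref{green}, divided by a suitable absolute constant. Then $F$ is a subsolution with $|f(0)|\le C(F_\T+1)$. On $\Dy_n$ we have $F_I\le F_\T+n$ for all $I$, and $F_I\le1$ if $I$ is not thin.

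3. For $k\le n$ and free $X\in\Dy_k$, let $b(X)\ge0$ be the expectation of $\log^+F_{X_n}$ when the process is started from $X$ at time $k$. We claim that $F_X\le e^{b(X)}R_X$. For $k=n$ this holds since $R\ge1$. Suppose that it holds for $k+1$. If $Y$ is a half of $X$ and $X'$ is the free arc to which the process moves from $Y$, then
\[
F_Y\le F_{X'}+\rho(Y,X')\le e^{b(X')}\big(R_{X'}+\rho(Y,X')\big)=e^{b(X')}R_Y.
\]
Taking the geometric mean over both halves proves the claim for $k$.

If $F_\T\ge1$, the case $k=0$ and \eqref{thin} yield
\[
\log F_\T\le\log\beta+\frac A{\log n}\log(F_\T+n)\le\log\beta+\frac12\log F_\T+2A.
\]
So $F_\T$, and therefore $|f(0)|$, is bounded in terms of $\beta$ only. By homogeneity, part 1 follows. \hfill $\Box$\\

\textit{Proof of Theorem \ref{main}}. The equivalence of (a) and (b) is contained in Lemma \ref{geo}.

If (a) holds, Theorem \ref{estimate} provides polynomials $Q_j$ with $Q_j(0)=1$, $\|Q_j\|_*\to0$ and $\|Q_j\|_E\to0$. Let $p$ and $q$ be polynomials. Multiplication by $p-q$ is bounded on $B_0$, and so $q+(p-q)Q_j$ tends to $p$ in $B_0$ and to $q$ in $C(E)$. The polynomials are dense in $B_0$ and, since $E\ne\T$, in $C(E)$. This gives (c). Conversely, approximating the pair $(1,0)$ shows that under (c) the supremum in Theorem \ref{estimate} is infinite.

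The equivalence of (c) and (d) is \cite[Lemma 2.1]{BM} combined with the duality from \cite{ACP}. Indeed, a functional $(\Phi,-\mu)$ on $B_0\oplus C(E)$ annihilates all pairs $(P,P)$ if and only if $\sum_k\Phi(z^k)w^k=K\mu(w)$, and it vanishes if and only if both sides vanish.

Suppose that (c) holds. Since $s_nP=P$ for large $n$, the open set
\[
\{f\in B_0:s_nf|_E\in V\text{ for some }n\in\Lambda,\ n\ge k\}
\]
is dense for each non-empty open $V\subset C(E)$ and each $k$. So (e) follows from Baire's theorem, and (e) trivially implies (f).

Finally, let $\beta(E)<\infty$ and let $\Lambda$ be as in Theorem \ref{rigid}. If $f\in B$ and a subsequence of $(s_\nu f)_{\nu\in\Lambda}$ tends to a constant $\xi$ uniformly on $E$, then that theorem, applied to $f-\xi$, gives $|f(0)-\xi|\le c_E\|f\|_*$. Thus $f$ is not universal on $E$ along $\Lambda$, and (f) implies (a). \hfill $\Box$

\section{Proofs of Theorems \ref{removable} and \ref{examples}}\label{sec4}

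We write trigonometric polynomials as $p=P+\overline Q$, with polynomials $P$, $Q$ and $Q(0)=0$, and we put $\|p\|:=\|P\|_B+\|Q\|_B$. Multiplication by $\zeta$ and by $\overline\zeta$ is bounded in this norm, since the forward and the backward shift are bounded on $B_0$. Let $\mathcal M$ be the space of measures $\sigma$ on $\T$ for which $p\mapsto\int p\,d\sigma$ is bounded. By \cite{ACP}, we have $\sigma\in\mathcal M$ if and only if $K\sigma$ and $K\overline\sigma$ belong to $D_1$.\\

\textit{Proof of Theorem \ref{removable}}. Here $M$ is the arithmetic mean.

Let (a) hold, and let $p=\re P$ with $\|P\|_*\le1$ and $\max_Ep=0$. By Lemma \ref{green}, the mean values $p_I/C$ form a subsolution, which is at most $1$ on all small arcs meeting $E$. So $p_\T\le C\alpha(E)$ by Lemma \ref{basic}.2. Consequently, for all polynomials $P$,
\[
\re P(0)\le\max_E\re P+C\alpha(E)\|P\|_*.
\]
The right hand side is a sum of two sublinear functionals. By the Hahn-Banach theorem, the left hand side is a sum of two real linear functionals dominated by them, and the first one is given by a probability measure $\mu$ on $E$. Hence $|P(0)-\int P\,d\mu|\le C\alpha(E)\|P\|_*$, which gives (b).

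Let $\mu$ be as in (b). Then $\mu\in\mathcal M$, and $\mu$ is not a point mass. So $d\sigma:=(\zeta-\int\xi\,d\mu(\xi))\,d\mu$ defines a non-zero measure in $\mathcal M$ with $\sigma(\T)=0$. The function
\[
G(w)=\int_E\frac{d\sigma(\zeta)}{\zeta-w}
\]
is holomorphic in $\C\setminus E$ and not constant. Both $G(w)$ and $w^{-2}G(1/w)$, restricted to $\DD$, belong to $D_1$. Thus $G'$ is integrable over $\C\setminus E$, and (c) holds.

Now let $\alpha(E)=\infty$. We apply Lemma \ref{sweep} with $u=R^N-1$ and $\omega=\log4$. Then $\|H\|_*\le C$, $H(0)=R^N_\T-1$, and $\re H(r\zeta)\to0$ uniformly on $E$ as $r\to1^-$. Dilating, truncating and dividing by $H(0)$, we find trigonometric polynomials $p_j$ with $\|p_j-1\|\to0$ and $\|p_j\|_E\to0$.

Let $G$ be holomorphic in $\C\setminus E$ with integrable derivative. Then $G$ is holomorphic at $\infty$, and $G(w)$ and $G(1/w)$, restricted to $\DD$, belong to $D_1\subset H^1$. The difference $g\in L^1(\T)$ of the inner and the outer boundary values of $G$ vanishes off $E$, and $g\,m\in\mathcal M$. Therefore
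\[
\int\zeta^kg\,dm=\lim_{j\to\infty}\int\zeta^kp_j\,g\,dm=0\qquad(k\in\Z).
\]
So $g=0$, and comparing Fourier coefficients shows that $G$ is constant. Thus (c) implies (a). \hfill $\Box$\\

\textit{Proof of Theorem \ref{examples}}. 1. The vector $(\varepsilon_1,\dots,\varepsilon_n)$ maps $\Dy_n$ bijectively onto $\{-1,1\}^n$, and its values on adjacent arcs differ in exactly one entry (this is the Gray code). For the standard facts on the simple random walk used below see \cite[Chapters III, VII and VIII]{Fe}.

Let $\tau$ be the first $n$ with $W_n>\phi_a(n)$. Up to dyadic points, $E_a=\{\tau=\infty\}$. By the law of the iterated logarithm there is $l\in\N$ such that $\sup_n(W_n-\phi_a(n))\le l$ with positive probability. Prefixing $l$ steps equal to $-1$ shows that $m(E_a)>0$.

For real $q>1$, the maximal inequality for the random walk gives
\[
m(q^k\le\tau<q^{k+1})\le\exp\big(-\phi_a(q^k)^2/(2q^{k+1})\big)=O(k^{-a/q}).
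\]
A non-dyadic point with $\tau<\infty$ lies in a complementary arc of length at least $2^{-\tau}$. Hence, for $\varphi(t)=(\log\log(e/t))^\gamma$,
\[
\ell_\varphi(E_a)\le\int_{\{\tau<\infty\}}(\log(1+\tau))^\gamma\,dm.
\]
Taking $q$ close to $1$, we see that this is finite for $\gamma<a-1$. For $a>2$ we can take $\gamma=1$, and Remark \ref{easy} shows that $\beta(E_a)<\infty$.

For the lower estimates let $a'>a$, and choose an integer $q\ge8$ with $a/(1-1/q)<a'$. The events
\[
A_k:=\{W_{q^k}-W_{q^{k-1}}\ge\phi_a(q^k)+q^{k/2}\}
\]
are independent. By the de Moivre-Laplace theorem for moderate deviations, $m(A_k)\ge k^{-a'}$ for large $k$. So, for large $j$, at least one of $A_j,\dots,A_{2j}$ occurs with probability at least $c'j^{1-a'}$, where $c'>0$ does not depend on $j$. The event that $A_k$ is the last of them to occur is independent of $W_{q^{k-1}}$, which is non-negative with probability at least $1/2$. Therefore the function
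\[
\Psi:=\min\Big(q^{j/2},\ \max_{j\le k\le2j}\big(W_{q^k}-\phi_a(q^k)\big)^+\Big)
\]
satisfies $\int\Psi\,dm\ge c'q^{j/2}j^{1-a'}/2$.

The function $\Psi$ is constant on the arcs of generation $N=q^{2j}$, and changing one $\varepsilon_k$ changes it by at most $2$. So its mean values $\Psi_I$ differ by at most $2$ on neighbours. An arc $I\in\Dy_N$ which meets $E_a$ is equal or adjacent to an arc on which $\Psi=0$, and so $\Psi_I\le2$. By \eqref{chain} and Lemma \ref{basic}.2 we get $\alpha(E_a)\ge\Psi_\T/12$. Letting $j\to\infty$ we see that $E_a$ is removable.

If $a<2$, we choose $a'<2$ and consider
\[
F_I:=\exp\big(jq^{-j/2}\Psi_I\big)\le e^j.
\]
Then $\log F$ is a martingale. Since $\sqrt q>e$, for large $j$ the values of $F$ on neighbours differ by at most $2jq^{-j/2}e^j\le2$, and $F_I\le2$ for the arcs $I\in\Dy_N$ meeting $E_a$. Hence
\[
12\,\beta(E_a)\ge F_\T\ge\exp(c'j^{2-a'}/2)\to\infty\qquad(j\to\infty).
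\]

2. We choose integers $n_j\ge1$ with $n_{j+1}\ge n_j+j+2$ and $2^{-j}\varphi(2^{-n_j})\to\infty$. For each $j\in\N$ and each arc in $\Dy_{n_j}$, we remove the interior of the subarc of generation $n_j+j+2$ which begins at its midpoint. Let $E$ be the remaining set.

Let $\G$ consist of the dyadic arcs which are not contained in the closure of one of the removed arcs. An arc $I\in\G$ loses nothing at the stages with $n_j+j+2$ not exceeding its generation. It loses at most half of its length at the first other stage, and at most the proportion $2^{-j-2}$ at each later stage $j$. So $m(E\cap I)\ge m(I)/4$. Let $\Sy(I)$ consist of the closures of the maximal removed arcs in $I$. Their parents belong to $\G$. Since $\frac34\log(\lambda+\log2)\le\log\lambda$ for large $\lambda$, a constant weight gives a Carleson system. Thus $\beta(E)<\infty$.

Let $E'\subset E$ be closed with $m(E')>0$. By Lebesgue's density theorem, for large $j$ the arcs $I\in\Dy_{n_j}$ with $m(E'\cap I)>3m(I)/4$ have total length at least $m(E')/2$. Both the first and the last quarter of such an arc meet $E'$. So the arc removed from $I$ at stage $j$ lies in a complementary arc of $E'$ of length at most $2^{-n_j}$. It follows that
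\[
\ell_\varphi(E')\ge m(E')\,2^{-j-3}\varphi(2^{-n_j})
\]
for all large $j$, and hence $\ell_\varphi(E')=\infty$. \hfill $\Box$

\end{document}
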